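\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\Sone}{\mathbb{S}^1}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\apmd}{ap\,md}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Minimal disks with large branch set]{A short construction of minimal disks with large branch set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creutz and Romney proved that solutions to Plateau's problem can be forced to collapse a continuum in spaces whose isoperimetric constant exceeds $(4\pi)^{-1}$ by an arbitrarily small amount. We give a short proof of their theorem, using the unit disk with the metric $dr^2+r^{2a}\,d\theta^2$, where $0<a<1$. The isoperimetric inequality for this surface is reduced to the planar one by redrawing each Jordan curve as a closed plane curve of the same length. This also gives the exact isoperimetric constant, which is $(2\pi(1+a))^{-1}$.
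\end{abstract}

\maketitle

\section{Introduction}

\subsection{Branch sets and the isoperimetric constant}
Lytchak and Wenger \cite{LW:17} solved Plateau's problem in proper metric spaces, and showed that the solutions are continuous when the space satisfies a quadratic isoperimetric inequality. How far a solution can be from a local embedding depends on the constant in that inequality. A proper geodesic space with the Euclidean constant $(4\pi)^{-1}$ is CAT(0) \cite{LW:18b}, and there branching is severely restricted by work of Stadler \cite{Sta:21}. With the constant $(2\pi)^{-1}$, a solution may send an entire disk to a point \cite[Example~11.3]{LW:18a}. Question~11.4 of \cite{LW:18a} concerns the range between these two values. It was answered by the following theorem.

\begin{thm}[Creutz--Romney {\cite[Theorem 1.1]{CR:20}}]\label{thm:main}
Let $C>(4\pi)^{-1}$. Then some proper geodesic metric space $X$ satisfies a $C$-quadratic isoperimetric inequality and contains a rectifiable Jordan curve $\Gamma$ for which every solution to Plateau's problem is constant on a nondegenerate continuum.
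\end{thm}

The purpose of this note is to give a simpler proof. For $a\in(0,1)$, let $X_a$ be the closed unit disk with the length metric defined in polar coordinates by
\[
g=dr^2+r^{2a}\,d\theta^2 .
\]
Denote its center by $o$ and its boundary circle by $\Gamma$.

\begin{thm}\label{thm:example}
The space $X_a$ is geodesic and homeomorphic to $\Db$, the curve $\Gamma$ has length $2\pi$, and the isoperimetric constant of $X_a$ equals $(2\pi(1+a))^{-1}$. Plateau's problem for $\Gamma$ has a solution, and for every solution $u$ the fiber $u^{-1}(o)$ is a nondegenerate continuum in the open disk $\D$.
\end{thm}

Theorem~\ref{thm:main} follows on taking $a$ so close to $1$ that $(2\pi(1+a))^{-1}<C$. We also see that every number strictly between $(4\pi)^{-1}$ and $(2\pi)^{-1}$ is the isoperimetric constant of an example.

Two ideas are taken from \cite{CR:20}. The first is to look for a rotationally symmetric surface that is conformally an annulus once its center is removed. The second is to compare an arbitrary solution with the explicit conformal parametrization of this surface. The metrics $g$ are not new either; see for instance Boscain--Prandi \cite{BP:16}. The closest isoperimetric result we know is due to Alvino, Brock, Chiacchio, Mercaldo and Posteraro \cite[Theorem~1.1]{ABCMP:21}. By symmetrization and a variational analysis, they determine the isoperimetric sets of the half-plane with metric $y^{2p}(dx^2+dy^2)$. For $a=p/(p+1)$ this metric is locally isometric to $g$, and their inequality corresponds to ours, with the same constant, for curves that do not surround $o$. No result of these three papers is used below.

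\subsection{Outline of the proof}
Most of the work in \cite{CR:20} goes into the isoperimetric estimate. A non-optimal bound is first obtained by symmetrization and a dyadic decomposition. It is then improved along a sequence of rescalings, by means of a chord-arc property of almost isoperimetric curves, non-concentration estimates for length and area, and comparison with CAT(0) cones.

We replace these steps by one construction. Given a Jordan curve $(r(s),\theta(s))$ in $X_a$ and a number $c\geq0$, we draw a plane path with the same speed whose distance from the origin is $r(s)+c$. For $c=0$ this is a signed version of Alexandrov's development of a curve with respect to a point. For every $c$, the plane path sweeps out at least $(1+a)/2$ times the area enclosed by the given curve. For some $c$ it closes up, by the intermediate value theorem. The planar isoperimetric inequality then gives the estimate.

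To prove collapsing, we show from the degree formula that a solution is holomorphic, up to orientation, in the conformal coordinate of $X_a\setminus\{o\}$. This avoids the cell-likeness of energy minimizers and the regularity theory of harmonic maps, both of which enter in \cite{CR:20}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and states the results we quote. These are three classical facts about the plane and two general theorems of Lytchak and Wenger, which are also used in \cite{CR:20}. Theorem~\ref{thm:example} is proved in Section~\ref{sec:surfaces}.

\section{Preliminaries}\label{sec:prelim}

We identify $\mathbb{R}^2$ with $\C$. Length is denoted by $\ell$, and the Hausdorff $2$-measure of a subset $U$ of a metric space by $|U|$. Integrals over plane sets are taken against Lebesgue measure unless a differential is displayed.

\subsection{The quadratic isoperimetric inequality and Plateau's problem}
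Our definitions are those of \cite{CR:20}. Let $X$ be a complete metric space. A Sobolev map $u\in N^{1,2}(\D,X)$ has an approximate metric derivative $\apmd u_z$ at almost every $z$, which is a seminorm on $\mathbb{R}^2$. The area and the energy of $u$ are
\[
\Area(u)=\int_\D \mathbf{J}(\apmd u_z),\qquad
E^2_+(u)=\int_\D\max_{|v|=1}\,\apmd u_z(v)^2,
\]
where $\mathbf{J}(s)$ is $\pi$ divided by the Lebesgue measure of $\{s\leq1\}$. In particular, $\Area(u)\leq E_+^2(u)$.

A \emph{$C$-quadratic isoperimetric inequality} holds in $X$ if each Lipschitz loop $\gamma\colon\Sone\to X$ is the trace of some $u\in N^{1,2}(\D,X)$ with $\Area(u)\leq C\ell(\gamma)^2$. The \emph{isoperimetric constant} of $X$ is the infimum of such $C$. On a disk it is enough to test Jordan curves.

\begin{thm}[{\cite[Theorem 1.4]{LW:20}}]\label{thm:jordan}
Let $X$ be a geodesic metric space homeomorphic to $\Db$. If every Jordan curve in $X$ bounds a Jordan domain $U$ with $|U|\leq C\ell(\partial U)^2$, then the isoperimetric constant of $X$ is at most $C$.
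\end{thm}

For a Jordan curve $\Gamma\subset X$, the class $\Lambda(\Gamma,X)$ consists of the maps in $N^{1,2}(\D,X)$ whose trace parametrizes $\Gamma$ weakly monotonically, and $\Fill(\Gamma)$ is the infimum of their areas. A \emph{solution to Plateau's problem} is a map that has least energy among the elements of $\Lambda(\Gamma,X)$ with area $\Fill(\Gamma)$.

\begin{thm}[{\cite[Theorems 1.1, 1.2 and 1.4]{LW:17}}]\label{thm:plateau}
Let $X$ be a proper metric space satisfying a quadratic isoperimetric inequality, and suppose that $\Lambda(\Gamma,X)\neq\emptyset$. Then $\Fill(\Gamma)$ is attained by a map in $\Lambda(\Gamma,X)$ that is continuous on $\Db$. Moreover, every solution to Plateau's problem has a representative that is continuous on $\Db$.
\end{thm}

As usual, a solution is identified with this representative.

\subsection{Curves and maps in the plane}
First, a closed $1$-Lipschitz path $\sigma\colon[0,L]\to\C$, simple or not, satisfies the isoperimetric inequality
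\begin{equation}\label{eq:hurwitz}
\int_0^L\im(\overline{\sigma}\sigma')\,ds\leq\frac{L^2}{2\pi}.
\end{equation}
We recall Hurwitz's proof \cite{Hur:01}. Translating $\sigma$ does not change the integral, so we may assume that $\sigma$ has mean zero. Wirtinger's inequality then bounds the integral by $\|\sigma\|_2\|\sigma'\|_2\leq\frac{L}{2\pi}\|\sigma'\|_2^2\leq\frac{L^2}{2\pi}$.

Second, let $\gamma$ be a positively oriented rectifiable Jordan curve in $\Db$ enclosing the domain $U$, and let $h\in C^1((0,1])$. If $0\notin\overline U$, or if $h$ vanishes near $0$, then Green's theorem \cite[Chapter~10]{Apo:57} gives
\begin{equation}\label{eq:green}
\int_\gamma h(r)\,d\theta=\int_U h'(r)\,dr\,d\theta .
\end{equation}

Third, suppose that $u\in W^{1,2}(\D,\C)$ is continuous on $\Db$ and maps $\Sone$ to $\Sone$ with degree one. Then $u(\D)\supset\D$, and
\begin{equation}\label{eq:degree}
\int_\D\psi(u)\det Du=\int_\D\psi
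\end{equation}
for every continuous function $\psi$ on $\C$ with compact support in $\D$. For smooth maps whose boundary curve winds once around each point of the support of $\psi$, this is the integral formula for the Brouwer degree; see \cite{Hei:59}. The stated case follows since dilation and mollification approximate $u$ by such maps, uniformly and in $W^{1,2}$.

\section{Surfaces with prescribed isoperimetric constant}\label{sec:surfaces}

\subsection{The construction}\label{sec:construction}
Fix $a\in(0,1)$ and write $X=X_a$. Thus $X$ is the set $\Db$, and $d(x,y)$ is the infimum of the $g$-lengths of the piecewise smooth paths in $\Db$ from $x$ to $y$ that meet $o$ at most finitely often. Since $r^a\geq r$, we have
\[
d(x,y)\geq|x-y|\qquad\text{and}\qquad d(o,x)=|x|.
\]
Near any point other than $o$, the metric $d$ is a smooth Riemannian distance. Hence $d$ induces the usual topology of $\Db$. As a compact length space, $X$ is proper and geodesic. Its Hausdorff $2$-measure is $r^a\,dr\,d\theta$, and
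\begin{equation}\label{eq:total}
|X|=\frac{2\pi}{1+a},\qquad \ell(\Gamma)=2\pi .
\end{equation}

Let $\delta=e^{-1/(1-a)}$ and $A=\{\zeta\in\C:\delta<|\zeta|<1\}$. The formula
\[
Q(re^{i\theta})=\rho e^{i\theta},\qquad \log\rho=\frac{r^{1-a}-1}{1-a},
\]
defines an orientation-preserving diffeomorphism $Q\colon X\setminus\{o\}\to A\cup\Sone$. From $dr=r^a\,d\rho/\rho$ we get
\begin{equation}\label{eq:conformal}
g=\lambda^2\,(d\rho^2+\rho^2\,d\theta^2),\qquad \lambda=r^a/\rho\in(0,1/\delta],
\end{equation}
where $\lambda$ is regarded as a function on $A\cup\Sone$. Define $P\colon\Db\to X$ by $P=Q^{-1}$ on $A\cup\Sone$ and $P=o$ elsewhere. This map is continuous, and integrating \eqref{eq:conformal} along segments shows that it is Lipschitz. It is the identity on $\Sone$. Thus $P\in\Lambda(\Gamma,X)$, and
\begin{equation}\label{eq:P}
\Area(P)=E^2_+(P)=\int_A\lambda^2=|X|.
\end{equation}

\subsection{Sharp isoperimetric inequality}

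\begin{prop}\label{prop:iso}
If a Jordan curve $\gamma$ in $X$ has length $L<\infty$ and encloses the domain $U$, then
\[
|U|\leq\frac{L^2}{2\pi(1+a)}.
\]
\end{prop}

\begin{proof}
Parametrize $\gamma$ counterclockwise by its arc length $s\in[0,L]$ in $X$, starting at $o$ if $o$ lies on $\gamma$. Then $\gamma$ is also Lipschitz as a plane path. On $(0,L)$ we can write $\gamma=re^{i\theta}$ with locally Lipschitz functions $r>0$ and $\theta$, and $(r')^2+(r^a\theta')^2=1$ almost everywhere. For $c\geq0$, define a plane path on $(0,L)$ by
\[
\sigma_c=(r+c)e^{i\varphi_c},\qquad \varphi_c(s)=\int_{L/2}^s\frac{r^a\theta'}{r+c}\,dt .
\]
Then $\sigma_c'=(r'+ir^a\theta')e^{i\varphi_c}$, so that almost everywhere
\[
|\sigma_c'|=1\qquad\text{and}\qquad\im(\overline{\sigma_c}\,\sigma_c')=(r+c)r^a\theta'.
\]
In particular, $\sigma_c$ extends to a $1$-Lipschitz path on $[0,L]$.

Formula \eqref{eq:green} holds for $h(r)=(r+c)r^a$ wherever $o$ lies. Indeed, it holds for $h_n(r)=\int_0^r\chi_nh'$, where the $\chi_n\geq0$ are continuous, vanish near $0$ and increase to $1$ on $(0,1]$. We may pass to the limit on the right by monotone convergence, and on the left because $|h_n(r)\theta'|\leq1+c$. Since $h'(r)\geq(1+a)r^a$, it follows that
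\[
(1+a)|U|\leq\int_Uh'(r)\,dr\,d\theta=\int_0^L\im(\overline{\sigma_c}\,\sigma_c')\,ds .
\]
By \eqref{eq:hurwitz}, it remains only to find one $c\geq0$ for which $\sigma_c$ is closed.

If $o$ lies on $\gamma$, then $\sigma_0$ begins and ends at $0$, and we are done. Otherwise $\sigma_c$ is closed as soon as its total angle
\[
\Phi(c)=\int_\gamma k_c(r)\,d\theta,\qquad k_c(r)=\frac{r^a}{r+c},
\]
belongs to $2\pi\mathbb{Z}$. The function $\Phi$ is continuous on $[0,\infty)$ and tends to $0$ as $c\to\infty$. Moreover, the derivative
\[
k_c'(r)=\frac{r^{a-1}\bigl(ac-(1-a)r\bigr)}{(r+c)^2}
\]
is negative on $(0,1]$ when $c=0$, and positive on $(0,1]$ when $c=1/a$.

If $o\notin\overline U$, then \eqref{eq:green} gives $\Phi(0)<0<\Phi(1/a)$. Hence $\Phi(c)=0$ for some $c$.

If $o\in U$, choose $\varepsilon>0$ with $\{r\leq\varepsilon\}\subset U$, and choose a $C^1$ function that vanishes near $0$ and equals $k_0$ on $[\varepsilon,1]$. Apply \eqref{eq:green} to this function on both $\gamma$ and $\Gamma$, and subtract. As $k_0(1)=1$, the result is
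\[
\Phi(0)-2\pi=-\int_{\D\setminus U}k_0'(r)\,dr\,d\theta\geq0 .
\]
Hence $\Phi(c)=2\pi$ for some $c\geq0$.
\end{proof}

\begin{rem}
The same proof applies to $dr^2+f(r)^2d\theta^2$ whenever $f\in C^1((0,1])$ is positive, $f(1)\geq1$ and $a\leq rf'/f\leq1$. For then $r\leq f\leq f(1)r^a$ and $((r+c)f)'\geq(1+a)f$, while $f/(r+c)$ is nonincreasing for $c=0$ and nondecreasing for $c=1/a$. After rescaling, the surfaces used in \cite{CR:20} have $f=rt(1+t)$, where $t=\log(1/(\alpha r))$ and $\alpha$ is small. For $\alpha<e^{-2}$ they are therefore covered as well, with $a=1-2/\log(1/\alpha)$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:example}}
By Proposition~\ref{prop:iso} and Theorem~\ref{thm:jordan}, the isoperimetric constant of $X$ is at most $(2\pi(1+a))^{-1}$. In particular, Theorem~\ref{thm:plateau} applies.

Consider any $u\in\Lambda(\Gamma,X)$ that is continuous on $\Db$. Replacing $u(z)$ by $u(\bar z)$ if necessary, we assume that $u|_{\Sone}$ has degree one. Since $d$ dominates the Euclidean metric, $u$ belongs to $W^{1,2}(\D,\C)$. The fiber $K=u^{-1}(o)$ is a nonempty compact subset of $\D$. On $\Omega=\D\setminus K$, put $w=Q\circ u$. This map is continuous and locally of class $W^{1,2}$, and \eqref{eq:conformal} gives
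\[
\apmd u_z(v)=\lambda(w(z))\,|Dw(z)v|\qquad\text{for almost every }z\in\Omega .
\]
For $\psi\in C_c(A)$, formula \eqref{eq:degree} applied to the function $(\psi\circ Q)\det DQ$ reads
\begin{equation}\label{eq:degw}
\int_\Omega\psi(w)\det Dw=\int_A\psi .
\end{equation}
Taking the supremum over $0\leq\psi\leq\lambda^2$, we obtain
\begin{equation}\label{eq:lower}
|X|\leq\int_\Omega\lambda(w)^2(\det Dw)^+\leq\Area(u),
\end{equation}
where $t^+=\max\{t,0\}$.

Applying this to the continuous area minimizer of Theorem~\ref{thm:plateau} and using \eqref{eq:P}, we find that $\Fill(\Gamma)=|X|$. By \eqref{eq:total}, the isoperimetric constant is therefore exactly $(2\pi(1+a))^{-1}$. Since energy dominates area, \eqref{eq:P} also shows that $P$ is a solution to Plateau's problem.

Now let $u$ be an arbitrary solution, and keep the notation above. The operator norm of $Dw$ is $|w_z|+|w_{\bar z}|$, and $\det Dw=|w_z|^2-|w_{\bar z}|^2$. Thus \eqref{eq:P} and \eqref{eq:lower} give
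\[
\int_\Omega\lambda(w)^2\bigl(|w_z|+|w_{\bar z}|\bigr)^2\leq E_+^2(u)=E^2_+(P)=|X|\leq\int_\Omega\lambda(w)^2|w_z|^2 .
\]
Hence $w_{\bar z}=0$ almost everywhere, and $w$ is holomorphic by Weyl's lemma.

Each component of $\Omega$ has a boundary point in $K$. At such a point $|w|$ tends to $\delta$, whereas $|w|>\delta$ in $\Omega$. So $w$ is nonconstant on each component, and is therefore an open map. Together with $u(\D)\supset\D$, this shows that $w(\Omega)=A$. If two points had the same image, then $w$ would cover some open disk at least twice, contradicting \eqref{eq:degw} for a nonzero $\psi\geq0$ supported in that disk. Thus $w$ maps $\Omega$ conformally onto the annulus $A$.

It follows that $\Omega$ is a doubly connected domain. Its complement in the Riemann sphere is the disjoint union of the nonempty compact sets $K$ and $\widehat{\C}\setminus\D$, so $K$ is connected. If $K$ were a single point, the bounded function $w$ would extend holomorphically across it, and $|w|$ would attain the positive minimum $\delta$ there. This is impossible for a nonconstant holomorphic function. Hence $K$ is a nondegenerate continuum, which proves Theorems~\ref{thm:example} and~\ref{thm:main}. \qed

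\end{document}
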